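\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dimH}{\dim_{\rm Haus}}
\newcommand{\idist}[1]{\langle\,#1\,\rangle}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\vol}{\operatorname{vol}}

\title{On covering times and badly approximable targets\\
over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a matrix over a completion $K_v$ of a global function field. Kim,
Lim and Paulin proved that the set $\Bad_A(\epsilon)$ of $\epsilon$-badly
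approximable targets has full Hausdorff dimension for some $\epsilon>0$
exactly when $A$ is singular on average, and they gave an effective upper
bound on this dimension for all other $A$. We give a short self-contained
proof of both results, with arbitrary weights. It is based on one
nondecreasing function, the covering time of $A$, and it uses no entropy,
best approximation vectors, dual lattices or successive minima. It also shows
that one value of $\epsilon$ works for all singular on average matrices, and
it removes a logarithm from the upper bound.
\end{abstract}

\section{Introduction}

Given a real $m\times n$ matrix $A$, inhomogeneous Diophantine approximation
asks how fast the points $A\mb{y}$ modulo $\bZ^m$, for $\mb{y}\in\bZ^n$,
approach a given target. The badly approximable targets always form a set of
full Hausdorff dimension \cite{BHKV}. This may fail once the approximation
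constant $\epsilon$ is fixed, as shown by Lim, de Saxc\'e and Shapira
\cite{LSS}. Full dimension for some $\epsilon$ turns out to be equivalent to
the singularity on average of $A$, see \cite{BKLR} when $m=n=1$ and \cite{KKL}
in general. In positive characteristic, after the work of Bugeaud and Zhang
\cite{BZ} on formal power series, Kim, Lim and Paulin \cite{KLP} settled the
question for all global function fields and all weights. The purpose of this
paper is to give an elementary proof of their results.

\medskip
Let $K$ be a global function field and $v$ a normalized discrete valuation of
$K$. We write $K_v$ for the completion, $\cO_v$ for its valuation ring,
$\pi_v$ for a uniformizer, $q_v$ for the order of the residue field, and
$|x|=q_v^{-v(x)}$. The role of $\bZ$ is played by the ring $R_v$ of elements
of $K$ with no pole outside $v$. Hausdorff dimension in $K_v^{\,m}$, denoted
by $\dimH$, refers to the sup norm.

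Let $\mb{r}=(r_1,\dots,r_m)$ and $\mb{s}=(s_1,\dots,s_n)$ be tuples of
positive integers with the same sum $|\mb{r}|$. For $\bt\in K_v^{\,m}$ and
$\bm{\xi}\in K_v^{\,n}$, put
\[
\|\bt\|_{\mb{r}}=\max_{i}|\theta_i|^{1/r_i},\qquad
\|\bm{\xi}\|_{\mb{s}}=\max_{j}|\xi_j|^{1/s_j},\qquad
\idist{\bt}_{\mb{r}}=\min_{\mb{x}\in R_v^{\,m}}\|\bt-\mb{x}\|_{\mb{r}}\;.
\]
For $A\in\cM_{m,n}(K_v)$ and $\epsilon>0$, the set of {\it $\epsilon$-badly
approximable targets} is
\[
\Bad_A(\epsilon)=\Big\{\bt\in K_v^{\,m}:
\liminf_{\mb{y}\in R_v^{\,n},\ \|\mb{y}\|_{\mb{s}}\to\infty}
\|\mb{y}\|_{\mb{s}}\,\idist{A\mb{y}-\bt}_{\mb{r}}\geq\epsilon\Big\}\;.
\]
The {\it upper density} of $S\subset\bZ_{\geq0}$ is
$\limsup_{N\to\infty}\frac1N\card(S\cap[0,N])$, and $S$ has {\it density
zero} if this number is $0$. The matrix $A$ is {\it $(\mb{r},\mb{s})$-singular
on average} if, for every $\epsilon>0$, the system
\begin{equation}\label{eq:system}
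\mb{y}\in R_v^{\,n}\setminus\{0\},\qquad
\idist{A\mb{y}}_{\mb{r}}\leq\epsilon\,q_v^{-\ell},\qquad
\|\mb{y}\|_{\mb{s}}\leq q_v^{\ell}
\end{equation}
is solvable for all $\ell\in\bZ_{\geq0}$ outside a set of density zero.

\begin{theo}\label{theo:equiv}
For every $A\in\cM_{m,n}(K_v)$, the following assertions are equivalent:
\begin{enumerate}
\item[(1)] $\dimH\Bad_A(\epsilon)=m$ for some $\epsilon>0$,
\item[(2)] $A$ is $(\mb{r},\mb{s})$-singular on average,
\item[(3)] $\dimH\Bad_A(q_v^{-2})=m$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:upper}
If $A\in\cM_{m,n}(K_v)$ is not $(\mb{r},\mb{s})$-singular on average, then
there is $c(A)>0$, depending only on $A$, $\mb{r}$ and $\mb{s}$, such that
\[
\dimH\Bad_A(\epsilon)\leq m-c(A)\,\min\{\epsilon,1\}^{|\mb{r}|}
\qquad\text{for all }\epsilon>0\;.
\]
\end{theo}

The equivalence of (1) and (2) is \cite[Theo.~1.1]{KLP}. The constant in (3)
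was obtained in \cite{BZ} for a class of $1\times1$ matrices. The upper bound
in \cite[Theo.~1.2]{KLP} is
$m-c\,\epsilon^{|\mb{r}|}/\ln(1/\epsilon)$. This expression exceeds $m$ when
$\epsilon>1$ and tends to $-\infty$ as $\epsilon\to1^-$, so it has to be read
on a range $0<\epsilon\leq\epsilon_0$ with $\epsilon_0<1$. On every such range
it follows from Theorem \ref{theo:upper}, with $c=c(A)\ln(1/\epsilon_0)$.

\medskip
In \cite{KLP}, the lower bound is obtained by transferring the problem to the
transposed matrix, extracting a subsequence of its best approximation vectors
through a four-case analysis, and constructing a measure on a Cantor set. The
upper bound comes from an effective variational principle for conditional
entropy on the space of grids. Here both bounds are read off from the {\it
covering time} $\tau(a)$. Roughly, $q_v^{\tau(a)}$ is the size that $\mb{y}$
must be allowed to reach for the points $A\mb{y}$ modulo $R_v^{\,m}$ to be
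$q_v^{-a}$-dense. There are three steps.
\begin{itemize}
\item We always have $\tau(a)\geq a$. By the pigeonhole principle, $A$ is
singular on average exactly when $\tau(a)-a$ tends to infinity in density.
\item In that case the recursion $a_{i+1}=\tau(a_i)+1$ defines a sequence of
density zero. Any target can be made $q_v^{-2}$-badly approximable by making,
for each $i$, one choice between two corrections. Hence $K_v^{\,m}$ is the sum
of $\Bad_A(q_v^{-2})$ and of a set of box dimension zero.
\item Otherwise $\tau(a)-a$ is bounded on a set of scales of positive upper
density, and $\Bad_A(\epsilon)$ has holes everywhere at these scales.
\end{itemize}

Several ingredients have antecedents. The idea of the third step is that of
Koivusalo and Ward \cite{KW}. Over the reals and without weights, they bound
the packing dimension, with no logarithm, by applying the mean porosity
theorem of Koskela and Rohde \cite{KR}. Their bound involves the lower density
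of the good scales, whereas Theorem \ref{theo:upper} only provides an upper
density. We prove the version of the Koskela--Rohde estimate that we need in
Lemma \ref{lem:holes}. Equation \eqref{eq:index} is an exact ultrametric form
of a count of orbit clusters used by Kim and Neckrasov \cite{KN} in the real
case. Lemma \ref{lem:pigeon}~(2) is an analogue of Hlawka's transference
theorem, see \cite[Chap.~V]{Cas}. The sequence $(a_i)$ replaces the sparse
subsequences of best approximations of \cite{BKLR,BZ,KLP}. Finally, bounding a
dimension from below through a sumset is a known device, which rests on the
product inequality of Tricot \cite{Tri}; see for instance \cite{Sch}. None of
these results is used as a black box.

Section \ref{sec:background} introduces the covering time. The three steps
above are carried out in Sections \ref{sec:charac}, \ref{sec:lower} and
\ref{sec:upper} respectively.

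\section{Background material}\label{sec:background}

\subsection{On global function fields and weighted boxes}

All we need to know about $R_v$ is the following standard fact, see for
instance \cite[\S 14.2]{BPP}: {\it $R_v$ is a discrete and cocompact subring
of $K_v$, and its nonzero elements have absolute value at least $1$.} In
particular, $R_v$ is countably infinite.

Let $d=m+n$ and $Q=q_v^{|\mb{r}|}\geq2$. We denote by $\vol$ the Haar measure
of $K_v$ giving mass $1$ to $\pi_v\cO_v$, as well as its powers. For
$a,b\in\bZ$, consider the compact open subgroups
\[
B_a=\{\bt\in K_v^{\,m}:\|\bt\|_{\mb{r}}<q_v^{-a}\}
=\prod_{i=1}^m\pi_v^{\,ar_i+1}\cO_v\;,\qquad
P(a,b)=B_a\times\{\bm{\xi}\in K_v^{\,n}:\|\bm{\xi}\|_{\mb{s}}<q_v^{b}\}
\]
of $K_v^{\,m}$ and $K_v^{\,d}$. They shrink when $a$ increases, and $P(a,b)$
grows with $b$. We have $\vol B_a=Q^{-a}$ and $\vol P(a,b)=Q^{b-a}$. Since the
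weights are at least $1$, for all $k\in\bZ_{\geq0}$ and $f\in K_v$ with
$|f|\leq q_v^k$, we have
\begin{equation}\label{eq:scalar}
f\,P(a,b)\subset P(a-k,b+k)\;.
\end{equation}

By a {\it ball} of radius $q_v^{-N}$, we mean a coset of
$O_N=(\pi_v^{N+1}\cO_v)^m$ in $K_v^{\,m}$. Its volume is $q_v^{-mN}$, and
Hausdorff dimension can be computed using covers by such balls. With
$\rho=\max_i r_i$, we have
\begin{equation}\label{eq:balls}
O_{\rho N}\subset B_N\subset O_N\qquad\text{for all }N\in\bZ_{\geq0}\;.
\end{equation}

\subsection{On the covering time}

From now on, $A\in\cM_{m,n}(K_v)$ is fixed. The $R_v$-module
\[
\Lambda=\{(A\mb{y}+\mb{x},\mb{y}):\mb{x}\in R_v^{\,m},\ \mb{y}\in R_v^{\,n}\}
\subset K_v^{\,d}
\]
is the image of $R_v^{\,d}$ by a linear map of determinant $1$, so it has the
same covolume $\kappa$ as $R_v^{\,d}$. We have $\kappa\geq1$, because
$R_v^{\,d}\cap P(0,0)=\{0\}$. Define the groups
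\[
L(a,b)=\Lambda+P(a,b)\qquad\text{and}\qquad
H(a,b)=\{\bt\in K_v^{\,m}:(\bt,0)\in L(a,b)\}\;.
\]
The group $H(a,b)$ contains $B_a$, and
\begin{equation}\label{eq:H}
\bt\in H(a,b)\iff\exists\;\mb{y}\in R_v^{\,n},\quad
\|\mb{y}\|_{\mb{s}}<q_v^{b}\ \text{ and }\
\idist{A\mb{y}-\bt}_{\mb{r}}<q_v^{-a}\;.
\end{equation}
The image of $P(a,b)$ in $K_v^{\,d}/\Lambda$ is a subgroup of measure
$Q^{b-a}/\card(\Lambda\cap P(a,b))$. Therefore
\begin{equation}\label{eq:index}
[K_v^{\,d}:L(a,b)]=\kappa\,Q^{a-b}\,\card(\Lambda\cap P(a,b))\;.
\end{equation}
The {\it covering time} of $A$ at the scale $a\in\bZ$ is
\[
\tau(a)=\inf\{b\in\bZ:L(a,b)=K_v^{\,d}\}\;,
\]
with $\inf\emptyset=+\infty$. The index \eqref{eq:index} exceeds $1$ when
$b<a$, so that
\begin{equation}\label{eq:tau}
\tau(a)\geq a\;.
\end{equation}

\section{Characterisation of singularity on average by the covering time}
\label{sec:charac}

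For $h,k\in\bZ_{\geq0}$, we compare the set of scales with fast covering and
the set of scales with no short vector, namely
\[
G_h=\{a\in\bZ_{\geq0}:\tau(a)\leq a+h\}\quad\text{and}\quad
S_k=\{\ell\in\bZ_{\geq0}:\Lambda\cap P(\ell+k,\ell-k)=\{0\}\}\;.
\]

\begin{lemm}\label{lem:pigeon}
(1) For every $h$, there exists $k$ such that $G_h\subset S_k$.

\noindent(2) For every $k$, there exists $h$ such that
$\tau(\ell-h)\leq\ell+h$ for all $\ell\in S_k$.
\end{lemm}

\begin{proof}
(1) Choose a finite set $F\subset R_v$ with more than $Q^h$ elements, and
$k\geq0$ such that $|f|\leq q_v^k$ for all $f\in F$. Let
$\ell\in\bZ_{\geq0}\setminus S_k$ and let $\mb{z}$ be a nonzero vector of
$\Lambda\cap P(\ell+k,\ell-k)$. By \eqref{eq:scalar}, the distinct vectors
$f\mb{z}$ for $f\in F$ lie in $\Lambda\cap P(\ell,\ell+h)$. By
\eqref{eq:index}, the index of $L(\ell,\ell+h)$ is then at least
$Q^{-h}\card F>1$, so $\ell\notin G_h$.

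(2) Choose a finite set $F\subset R_v$ with more than $\kappa\,Q^{2k}$
elements. Let $\Delta$ be the product of the differences $f-f'$ for distinct
$f,f'\in F$, and choose $h\geq0$ with $|\Delta|\leq q_v^h$. Let $\ell\in S_k$
and $\mb{z}\in K_v^{\,d}$. By \eqref{eq:index}, the group $L(\ell+k,\ell-k)$
has index $\kappa\,Q^{2k}$. Hence two of the vectors $f\mb{z}/\Delta$ for
$f\in F$ lie in the same coset: there are $f\neq f'$ in $F$ with
\[
\frac{f-f'}{\Delta}\;\mb{z}\in\Lambda+P(\ell+k,\ell-k)\;.
\]
Multiply by $\Delta/(f-f')$, which belongs to $R_v$ and has absolute value at
most $q_v^h$. By \eqref{eq:scalar}, we obtain
$\mb{z}\in\Lambda+P(\ell-h,\ell+h)$. Thus $L(\ell-h,\ell+h)=K_v^{\,d}$.
\end{proof}

\begin{prop}\label{prop:charac}
The matrix $A$ is $(\mb{r},\mb{s})$-singular on average if and only if $G_h$
has density zero for every $h\in\bZ_{\geq0}$.
\end{prop}

\begin{proof}
Let $k,\ell\in\bZ_{\geq0}$. A nonzero vector $(A\mb{y}+\mb{x},\mb{y})$ of
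$\Lambda\cap P(\ell+k,\ell-k)$ has $\mb{y}\neq0$, since
$R_v^{\,m}\cap B_0=\{0\}$. So if $\ell\notin S_k$, then \eqref{eq:system} is
solvable with $\epsilon=q_v^{-k}$. Conversely, a solution of \eqref{eq:system}
with $\epsilon=q_v^{-2k-2}$ gives a nonzero vector of
$\Lambda\cap P(\ell+2k+1,\ell+1)$, so that $\ell+k+1\notin S_k$. As
translations preserve upper density, $A$ is singular on average if and only if
every $S_k$ has density zero.

By Lemma \ref{lem:pigeon}, each $G_h$ is contained in some $S_k$, and each
$S_k$ is contained, up to finitely many elements, in $h+G_{2h}$ for some $h$.
The result follows.
\end{proof}

\section{Full Hausdorff dimension in the singular on average case}
\label{sec:lower}

In this section, we assume that $A$ is $(\mb{r},\mb{s})$-singular on average,
and we prove Assertion~(3) of Theorem \ref{theo:equiv}.

Suppose first that $\tau(a)=+\infty$ for some $a$. As $b$ grows, the proper
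finite index subgroups $L(a,b)$ increase, hence they stabilize. Their union is
thus a proper subgroup of $K_v^{\,d}$. It contains $\{0\}\times K_v^{\,n}$, so
it misses some $(\bt,0)$. By \eqref{eq:H}, every $\bt'\in\bt+B_a$ then
satisfies $\idist{A\mb{y}-\bt'}_{\mb{r}}\geq q_v^{-a}$ for all
$\mb{y}\in R_v^{\,n}$. Hence $\Bad_A(q_v^{-2})$ contains a nonempty open set,
and we are done. We may therefore assume that $\tau$ takes finite values.

\subsection{A sparse sequence of scales}

Define a sequence of integers and a sequence of subgroups of $K_v^{\,m}$ by
\[
a_0=0,\qquad a_{i+1}=\tau(a_i)+1\quad(i\geq0),\qquad
H_i=H(a_i,\,a_{i+1}-2)\quad(i\geq1)\;.
\]
By \eqref{eq:tau}, the sequence $(a_i)$ is strictly increasing. Let
$\nu(N)=\card\{i\geq0:a_i<N\}$.

\begin{lemm}\label{lem:scales}
(1) We have $\nu(N)=o(N)$ as $N\to\infty$.

\noindent(2) A target which belongs to none of the groups $H_i$ lies in
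$\Bad_A(q_v^{-2})$.

\noindent(3) For every $i\geq1$, there exists
$\mb{e}_i\in B_{a_{i-1}}\setminus H_i$.
\end{lemm}

\begin{proof}
(1) Let $h\geq1$. If $a_i\notin G_h$, then $a_{i+1}-a_i>h$. Hence
\[
\nu(N)\leq\card(G_h\cap[0,N])+\frac Nh+1\;.
\]
By Proposition \ref{prop:charac}, we get $\limsup\nu(N)/N\leq1/h$ for every
$h$.

(2) Let $\bt$ be such a target. For each $\mb{y}\in R_v^{\,n}$ with
$\|\mb{y}\|_{\mb{s}}$ large enough, there is $i\geq1$ with
$q_v^{a_i-2}\leq\|\mb{y}\|_{\mb{s}}<q_v^{a_{i+1}-2}$. Since $\bt\notin H_i$,
Equation \eqref{eq:H} gives $\idist{A\mb{y}-\bt}_{\mb{r}}\geq q_v^{-a_i}$.
Thus $\|\mb{y}\|_{\mb{s}}\idist{A\mb{y}-\bt}_{\mb{r}}\geq q_v^{-2}$.

(3) Let $b=a_{i+1}-2$. Then $\tau(a_{i-1})=a_i-1\leq b<\tau(a_i)$, so that
\[
L(a_i,b)\neq K_v^{\,d}\qquad\text{and}\qquad
L(a_i,b)+\big(B_{a_{i-1}}\times\{0\}\big)=L(a_{i-1},b)=K_v^{\,d}\;.
\]
Hence $B_{a_{i-1}}\times\{0\}$ is not contained in $L(a_i,b)$.
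\end{proof}

\subsection{Proof that (2) implies (3) in Theorem \ref{theo:equiv}}

With $\mb{e}_i$ as in Lemma \ref{lem:scales} (3), consider the set of sums of
convergent series
\[
D=\Big\{\sum_{i\geq1}\eta_i\,\mb{e}_i\;:\;\eta_i\in\{0,1\}\Big\}\;.
\]
We claim that
\begin{equation}\label{eq:sumset}
K_v^{\,m}=\Bad_A(q_v^{-2})+D\;.
\end{equation}
Let $\bt_0\in K_v^{\,m}$. Since $H_i$ is a group which does not contain
$\mb{e}_i$, it cannot contain both a vector and its translate by $-\mb{e}_i$.
So we can choose $\eta_1,\eta_2,\dots\in\{0,1\}$ successively in such a way
that $\bt_i=\bt_{i-1}-\eta_i\,\mb{e}_i$ is not in $H_i$. Let
$\bt_\infty=\lim\bt_i$. For $j>i$, we have $\mb{e}_j\in B_{a_i}$, hence
$\bt_\infty-\bt_i\in B_{a_i}\subset H_i$. Thus $\bt_\infty$ belongs to no
$H_i$, and $\bt_\infty\in\Bad_A(q_v^{-2})$ by Lemma \ref{lem:scales} (2). As
$\bt_0-\bt_\infty\in D$, this proves \eqref{eq:sumset}.

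Let $N\geq0$. By \eqref{eq:balls}, we have $\mb{e}_i\in O_N$ whenever
$a_{i-1}\geq N$, so $D$ meets at most $2^{\nu(N)}$ balls of radius $q_v^{-N}$.
Fix $t\in\;]0,m[\,$. By Lemma \ref{lem:scales} (1), there is $C>0$ such that
$2^{\nu(N)}\leq C\,q_v^{(m-t)N}$ for all $N\geq0$. Take any cover of
$\Bad_A(q_v^{-2})$ by countably many balls $U_j$, of radii $q_v^{-N_j}\leq1$.
Each set $U_j+D$ is a union of at most $2^{\nu(N_j)}$ translates of $U_j$, and
these sets cover $K_v^{\,m}$ by \eqref{eq:sumset}. Therefore
\[
+\infty=\vol(K_v^{\,m})\leq\sum_j2^{\nu(N_j)}q_v^{-mN_j}
\leq C\sum_jq_v^{-tN_j}\;.
\]
Hence $\dimH\Bad_A(q_v^{-2})\geq t$, and we let $t$ tend to $m$. \qed

\section{Upper bound on the dimension in the remaining case}
\label{sec:upper}

\subsection{Sets with holes at many scales}

A {\it cell of level $a$} is a coset of $B_a$ in $K_v^{\,m}$. It is the
disjoint union of $Q$ cells of level $a+1$.

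\begin{lemm}\label{lem:holes}
Let $G\subset\bZ_{\geq0}$ have upper density greater than $\delta>0$, let
$w\in\bZ_{\geq1}$, and let $E\subset K_v^{\,m}$. Assume that for every
$a\in G$, each cell of level $a$ contains a cell of level $a+w$ disjoint from
$E$. Then
\[
\dimH E\leq m-\gamma,\qquad\text{where}\quad
\gamma=\frac{\delta\,\log_{q_v}2}{4\,\rho\,Q^{w}}\;.
\]
\end{lemm}

\begin{proof}
By countable stability, we may assume that $E$ lies in one cell of level $0$.
Let $E_a=E+B_a$ be the union of the cells of level $a$ meeting $E$. The
sequence $V_a=\vol E_a$ is nonincreasing, with $V_0\leq1$.

Let $a\in G$. In each cell of level $a$ meeting $E$, choose a subcell disjoint
from $E$ of the smallest possible level $a+j$, so that $1\leq j\leq w$. By
minimality, this subcell lies in $E_{a+j-1}\setminus E_{a+j}$, and its volume
is $Q^{-j}$ times that of the cell. The chosen subcells are pairwise disjoint,
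hence
\[
V_a\leq\sum_{j=1}^wQ^j\,(V_{a+j-1}-V_{a+j})\;.
\]
For each $j$, the nonnegative differences $V_{a+j-1}-V_{a+j}$ for $a\geq N$
add up to at most $V_N$. Therefore, for every $N\geq0$,
\[
\sum_{a\in G,\;a\geq N}V_a\leq(Q+\dots+Q^w)\,V_N\leq2\,Q^w\,V_N\;.
\]
It follows that $V_{N'}\leq V_N/2$ whenever $[N,N']$ contains at least $4Q^w$
elements of $G$. By induction,
$V_N\leq2^{-\lfloor\card(G\cap[0,N])/(4Q^w)\rfloor}$. So for infinitely many
$N$, we have
\[
V_N\leq2^{-\delta N/(4Q^w)}=q_v^{-\gamma\rho N}\;.
\]
For these $N$, by \eqref{eq:balls}, the set $E_N\supset E$ is the union of
$V_N\,q_v^{m\rho N}\leq q_v^{(m-\gamma)\rho N}$ balls of radius
$q_v^{-\rho N}$. This gives $\dimH E\leq m-\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:upper} and end of the proof of
Theorem \ref{theo:equiv}}

Assume that $A$ is not $(\mb{r},\mb{s})$-singular on average. By Proposition
\ref{prop:charac}, there are $h\geq0$ and $\delta\in\;]0,1[$ such that $G_h$
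has upper density greater than $\delta$. Since $\Bad_A(\epsilon)$ shrinks when
$\epsilon$ grows, we may assume that $\epsilon\leq1$. Let $k\geq1$ be the
integer such that $q_v^{-k}<\epsilon\leq q_v^{1-k}$, and let $w=h+k$. For
$T\in\bZ_{\geq0}$, define
\[
X_T=K_v^{\,m}\setminus\bigcup_{a\geq T}H(a+w,a+h)\;.
\]

Suppose that $\bt$ belongs to no $X_T$. By \eqref{eq:H}, for infinitely many
$a\geq0$, there is $\mb{y}_a\in R_v^{\,n}$ such that
\[
\idist{A\mb{y}_a-\bt}_{\mb{r}}<q_v^{-a-w}\qquad\text{and}\qquad
\|\mb{y}_a\|_{\mb{s}}\,\idist{A\mb{y}_a-\bt}_{\mb{r}}<q_v^{-k}\;.
\]
If some vector occurs infinitely often among the $\mb{y}_a$, then
$\bt\in AR_v^{\,n}+R_v^{\,m}$. If not, then $\|\mb{y}_a\|_{\mb{s}}\to\infty$,
and $\bt\notin\Bad_A(\epsilon)$ because $q_v^{-k}<\epsilon$. Thus, up to a
countable set, $\Bad_A(\epsilon)$ is contained in $\bigcup_TX_T$.

Now let $a\in G_h$ with $a\geq T$. Since $\tau(a)\leq a+h$, we have
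\[
H(a+w,a+h)+B_a=H(a,a+h)=K_v^{\,m}\;.
\]
So each cell of level $a$ meets the group $H(a+w,a+h)$. As this group contains
$B_{a+w}$, the cell contains a cell of level $a+w$ disjoint from $X_T$. Lemma
\ref{lem:holes} therefore applies to $E=X_T$ and $G=G_h\cap[T,+\infty[\,$,
with a bound which is positive and independent of $T$. Using countable
stability and $Q^{-w}\geq Q^{-h-1}\epsilon^{|\mb{r}|}$, we conclude that
\[
\dimH\Bad_A(\epsilon)\leq m-c(A)\,\epsilon^{|\mb{r}|},\qquad\text{where}\quad
c(A)=\frac{\delta\,\log_{q_v}2}{4\,\rho\,Q^{h+1}}\;.
\]
This proves Theorem \ref{theo:upper}.

In particular, (1) implies (2) in Theorem \ref{theo:equiv}. We saw in Section
\ref{sec:lower} that (2) implies (3), and (3) clearly implies (1). \qed

\end{document}
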